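\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{algorithm}[theo]{Algorithm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{A short proof of the inverse Jacobian formula for Picard curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lario and Somoza that expresses the branch points of a complex Picard curve through theta constants, with the exact root of unity and for every period matrix. It consists of evaluating one theta quotient at two points, and needs neither Siegel's product formula nor a choice of paths on the curve.

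We also prove by hand the characterization of the branch points inside the Jacobian, whose original proof used a computer. Together, the two results give a self-contained proof of the inverse Jacobian algorithm for Picard curves.
\end{abstract}

\section{Introduction}

By Torelli's theorem, a complex curve is determined by its principally polarized Jacobian. The \emph{inverse Jacobian problem} asks for an equation of the curve in terms of a period matrix. For the curves
\[y^3=x(x-1)(x-\lambda)(x-\mu),\]
Picard \cite{Pi} and Shiga \cite{Shg} wrote \(\lambda\) and \(\mu\) as cubes of quotients of theta constants, using a particular homology basis. Koike and Weng \cite{KW} proposed an algorithm for an arbitrary basis. Lario and Somoza \cite{LS} corrected and completed it, showing that a root of unity enters the formula; see also \cite[Chapter~1]{thesis}.

\bigskip
The purpose of this paper is to obtain the result of Lario and Somoza by a simpler route. Beyond the basic theory of curves and theta functions, the only result we use is Riemann's theorem on the zeros of the theta function.

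Section~\ref{sec:formula} contains the proof of the main formula \cite[Theorem~2.5]{LS}, see Theorem~\ref{thm:main}. The proof in \cite{LS} evaluates the function \(x\) on two divisors of degree~3. We let these two divisors be the zeros of two theta functions instead. The cube of their quotient is then \(\pm(x-\eta)/(x-1)\), where \(\eta\) is \(\lambda\) or \(\mu\), and the formula is its value at \(x=0\). Quotients of this kind come from the work of Eisenmann and Farkas \cite{EF}, see Remark~\ref{rmk:formula}.

Section~\ref{sec:algorithm} locates the points of the Jacobian that appear in the formula. We read the Riemann constant off the matrix of the automorphism of order~3, see Proposition~\ref{prop:Delta}. We then prove \cite[Theorem~3.4]{LS}, which identifies the branch points, by looking at the two tetrahedra inscribed in a cube, see Theorem~\ref{thm:branch} and Remark~\ref{rmk:branch}. The correctness of the algorithm follows.

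The paper \cite{LS} also contains a criterion for an abelian threefold to be the Jacobian of a Picard curve, a list of CM curves, and an appendix on hyperelliptic curves. These are neither used nor revisited here.

\section{The Thomae-like formula}\label{sec:formula}

Fix a Picard curve \(C\colon y^3=x(x-1)(x-\lambda)(x-\mu)\) over \(\C\), and write \(\e(s)=\exp(2\pi i s)\). The fixed points of the automorphism \(\rho(x,y)=(x,\e(1/3)y)\) are \(P_\infty=(0:1:0)\) and the four \emph{affine branch points} \(P_t=(t,0)\), \(t\in\{0,1,\lambda,\mu\}\). We have
\begin{equation}\label{eq:div}
\divv(x-t)=3P_t-3P_\infty,\qquad \divv(y)=P_0+P_1+P_\lambda+P_\mu-4P_\infty .
\end{equation}
As \(C\) is a smooth plane quartic, it has genus 3, it is not hyperelliptic, and its effective canonical divisors are its intersections with lines. One of them is \(4P_\infty\).

Take any symplectic basis of \(H_1(C,\Z)\). Let \(\omega\) be the vector of normalized holomorphic differentials and let \(\Omega\) be the period matrix, so that \(J(C)=\C^3/(\Omega\Z^3+\Z^3)\). Let \(\alpha(P)=\int_{P_\infty}^P\omega\in J(C)\) be the Abel--Jacobi map, extended linearly to divisors. For \(v=(v',v'')\in\R^3\times\R^3\) we put \(\hat v=\Omega v'+v''\in\C^3\), and we say that \(v\) \emph{represents} the class of \(\hat v\) in \(J(C)\).

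We omit \(\Omega\) from the notation for the theta function and the theta constants:
\begin{equation}\label{eq:def}
\theta(z)=\sum_{n\in\Z^3}\e\bigl(\tfrac12\, n\cdot\Omega n+n\cdot z\bigr),\qquad
\theta[v]=\e\bigl(\tfrac12\, v'\cdot\Omega v'+v'\cdot v''\bigr)\,\theta(\hat v).
\end{equation}
Reindexing the sum gives the usual rules
\begin{equation}\label{eq:rules}
\theta[-v]=\theta[v],\qquad \theta[v+m]=\e(v'\cdot m'')\,\theta[v]\quad\text{for } m\in\Z^6 .
\end{equation}

We state Riemann's theorem in genus 3. An effective divisor is \emph{non-special} if no effective canonical divisor contains it.

\begin{theo}[{Riemann, see \cite[Chapter~II, Section~3]{Mum}}]\label{thm:Riemann}
There is a point \(\Delta\in J(C)\), the \emph{Riemann constant}, with \(2\Delta=\alpha(K)\) for \(K\) a canonical divisor, such that the following hold for \(z\in\C^3\).
\begin{enumerate}[label=(\alph*)]
\item We have \(\theta(z)=0\) exactly when \(z+\Delta\) lies in \(W=\{\alpha(Q_1+Q_2):Q_1,Q_2\in C\}\).
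\item If \(z+\Delta=\alpha(D)\) in \(J(C)\), with \(D\) effective, non-special and of degree \(3\), then the multivalued function \(P\mapsto\theta\bigl(z-\int_{P_\infty}^P\omega\bigr)\) has divisor of zeros \(D\). \qed
\end{enumerate}
\end{theo}

In our case \(2\Delta=\alpha(4P_\infty)=0\).

Let \(M\) be the integral matrix by which \(\rho_*\) acts on \(H_1(C,\R)=\R^6\). It preserves the intersection form, which up to sign is \(\langle v,w\rangle=v'\cdot w''-w'\cdot v''\). Every fibre \(P+\rho(P)+\rho^2(P)\) of \(x\) is linearly equivalent to \(3P_\infty\), so
\begin{equation}\label{eq:M}
1+M+M^2=0.
\end{equation}
The next lemma is the well-known fact that the Weil pairing is trivial on the fixed points of \(\rho_*\). It serves only to bring the root of unity into the form given in \cite{LS}.

\begin{lemma}\label{lem:isotropic}
If \(v\) and \(w\) represent points fixed by \(\rho_*\), then \(\e(3v'\cdot w'')=\e(3w'\cdot v'')\).
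\end{lemma}

\begin{proof}
By \eqref{eq:M} we have \(3\langle v,w\rangle=\langle v,(2-M-M^{-1})w\rangle=\langle v-Mv,\,w-Mw\rangle\in\Z\).
\end{proof}

We can now prove the main theorem. The statement in \cite{LS} is the case where all representatives have entries in \([0,1)\).

\begin{theo}[{Lario--Somoza \cite[Theorem~2.5]{LS}}]\label{thm:main}
Let \(\eta\in\{\lambda,\mu\}\), and let \(p_0,p_1,p_\eta,\delta\in\R^6\) be any representatives of \(\alpha(P_0)\), \(\alpha(P_1)\), \(\alpha(P_\eta)\), \(\Delta\). Then
\begin{equation}\label{eq:main}
\eta=\eps_\eta\left(\frac{\theta[p_1+2p_\eta-p_0-\delta]}{\theta[2p_1+p_\eta-p_0-\delta]}\right)^3,
\end{equation}
where \(\eps_\eta=\e\bigl(3(p_\eta-p_1)'\cdot p_0''+3\delta'\cdot(3p_1+3p_\eta-2\delta)''\bigr)\).
\end{theo}

\begin{proof}
The vectors \(3p_1\), \(3p_\eta\) and \(2\delta\) are integral. Put \(a=p_1+2p_\eta-\delta\), \(b=2p_1+p_\eta-\delta\) and \(d=a-b=p_\eta-p_1\), and consider
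\[
F(v)=\e(3v'\cdot d'')\left(\frac{\theta[a-v]}{\theta[b-v]}\right)^3
=\kappa\,\e(-3d'\cdot\hat v)\left(\frac{\theta(\hat a-\hat v)}{\theta(\hat b-\hat v)}\right)^3 .
\]
The second equality is \eqref{eq:def}, with \(\kappa\neq0\) independent of \(v\). The first expression is \(\Z^6\)-periodic by \eqref{eq:rules}, since \(3d\in\Z^6\), and the second is meromorphic in \(\hat v\). Hence \(F\) is a meromorphic function on \(J(C)\).

The only line through \(P_1\) and \(P_\eta\) is \(y=0\), and it meets \(C\) in four distinct points. So \(P_1+2P_\eta\) and \(2P_1+P_\eta\) are non-special, and by Theorem~\ref{thm:Riemann}(b) they are the divisors cut out on \(C\) by \(\theta(\hat a-\hat v)\) and \(\theta(\hat b-\hat v)\). In particular, neither function vanishes at \(P_\infty\) or \(P_0\), and \(F\circ\alpha\) has divisor \(3P_\eta-3P_1\). The function \((x-\eta)/(x-1)\) has the same divisor and equals 1 at \(P_\infty\), so
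\[
F\circ\alpha=F(0)\,\frac{x-\eta}{x-1},\qquad\text{and at } P_0 \text{ this reads}\qquad \eta=\frac{F(p_0)}{F(0)} .
\]

This is \eqref{eq:main}. Indeed, \(m=a+b=3p_1+3p_\eta-2\delta\) is integral, so \eqref{eq:rules} gives \(\theta[a]=\theta[-b+m]=\e(-b'\cdot m'')\,\theta[b]\). As \(3(b+\delta)\in\Z^6\), we get \(F(0)=\e(3\delta'\cdot m'')=\pm1\). The exponential factor in \(F(p_0)\) equals \(\e(3d'\cdot p_0'')\) by Lemma~\ref{lem:isotropic}.
\end{proof}

\begin{rem}\label{rmk:formula}
The proof in \cite{LS}, following \cite{KW}, starts from Siegel's formula for the value of a function on a non-special divisor. It rewrites that formula with characteristics \cite[Corollary~2.3]{LS}, specializes it to \(x\) by means of three paths whose integrals add up to zero \cite[Lemma~2.4]{LS}, and divides the results for \(P_1+2P_\eta\) and \(2P_1+P_\eta\). We have kept these two divisors and the comparison of \(\theta[a]\) with \(\theta[b]\). Siegel's formula and both intermediate results are no longer needed. Matsumoto \cite[Section~6]{Mat} also uses three paths, together with an explicit homology basis, for triple covers with six branch points.

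The idea of recognizing a power of a theta quotient by its divisor, with opposite characteristics so that the constant can be read off at the base point, is not new. It belongs to the elementary approach to Thomae's formulas of Eisenmann--Farkas \cite{EF}, Farkas--Zemel \cite{FZ} and Zemel \cite{Zem}. The general formulas obtained in that way involve higher powers of the theta constants, which do not detect \(\eps_\eta\). The point of the proof above is that the cube is already single-valued, so that the same idea gives the root of unity as well.
\end{rem}

\section{The algorithm}\label{sec:algorithm}

To apply Theorem~\ref{thm:main} when only \(\Omega\) and \(M\) are known, one has to find \(\Delta\) and the images of the affine branch points. We begin with \(\Delta\). Write \(M=\left(\begin{smallmatrix}M_{11}&M_{12}\\M_{21}&M_{22}\end{smallmatrix}\right)\) in \(3\times3\) blocks, and let \(\diag X\) be the vector of diagonal entries of a matrix \(X\).

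\begin{prop}\label{prop:Delta}
The vector \(\frac12(\diag M_{12},\diag M_{21})\) represents \(\Delta\).
\end{prop}

\begin{proof}
Let \(\delta\in\frac12\Z^6\) represent \(\Delta\). By Theorem~\ref{thm:Riemann}(a), the divisor of \(\theta(z+\hat\delta)\) on \(J(C)\) has support \(W\), which is irreducible and stable under \(\rho_*\). Hence, for \(m\in\Z^6\), the multiplicity \(\nu(m)\) of this divisor at \(\hat m/2\) satisfies \(\nu(Mm)=\nu(m)\).

For \(k\in\Z^6\), the function \(\e(k'\cdot z/2)\,\theta(z+\hat k/2)\) is even or odd according to the parity of \(k'\cdot k''\); this is the usual parity of a half-integer characteristic. Taking \(k=m+2\delta\) and \(k=2\delta\), we find that the \(M\)-invariant function \(q(m)=\nu(m)-\nu(0)\bmod 2\) is given by
\[q(m)\equiv m'\cdot m''+\langle2\delta,m\rangle\pmod 2 .\]
Therefore \(q(m+n)\equiv q(m)+q(n)+\langle m,n\rangle\), and \eqref{eq:M} yields
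\[q(m)=q(M^2m)=q(m+Mm)\equiv 2q(m)+\langle m,Mm\rangle\equiv\langle m,Mm\rangle\pmod 2.\]
Comparing the two expressions on the standard basis of \(\Z^6\) gives \(2\delta\equiv(\diag M_{12},\diag M_{21})\pmod2\).
\end{proof}

\begin{rem}\label{rmk:Delta}
The idea of determining \(\Delta\) by invariance under \(\rho\) is used in \cite[Lemma~10]{KW} and, for special homology bases, in \cite[Section~3.2]{MT}. The form \(q\) is the classical quadratic form of a theta characteristic. In \cite{KW,LS} the point \(\Delta\) is found by solving a fixed-point equation, and Proposition~\ref{prop:Delta} gives it in closed form.
\end{rem}

We turn to the set \(\cB\) of affine branch points. Let \(G=J(C)[1-\rho_*]\) be the group of fixed points of \(\rho_*\), let \(\delta\) represent \(\Delta\), and for \(\cT\subset J(C)\) put
\[\Theta_3=\{t\in G:\theta[t+\delta]=0\},\qquad \cO(\cT)=\{s+t: s,t\in\cT\cup\{0\}\}.\]
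By \eqref{eq:rules}, the vanishing of \(\theta[t+\delta]\) does not depend on the representatives.

\begin{theo}[{cf.\ Lario--Somoza \cite[Theorem~3.4]{LS}}]\label{thm:branch}
Each of the sets \(\cT=\alpha(\cB)\) and \(\cT=-\alpha(\cB)\) has four elements and satisfies:
\begin{enumerate}[label=(\roman*)]
\item the elements of \(\cT\) add up to zero,
\item \(\cT\) generates \(G\),
\item \(\cO(\cT)=\Theta_3\).
\end{enumerate}
No other subset of \(J(C)\) with four elements satisfies (iii).
\end{theo}

\begin{proof}
We start with \(\alpha(\cB)\), for which (i) follows from \eqref{eq:div}. Theorem~\ref{thm:Riemann}(a) and \(2\Delta=0\) give \(\Theta_3=G\cap W\). Since \(C\) is not hyperelliptic, \(\alpha\) is injective on effective divisors of degree~2, so \(\Theta_3\) corresponds bijectively to those that are invariant under \(\rho\). The orbits of \(\rho\) have size 1 or 3, so these are the 15 divisors \(Q_1+Q_2\) with \(Q_1,Q_2\in\cB\cup\{P_\infty\}\). This proves (iii), and shows that \(\#\alpha(\cB)=4\) and \(\#\Theta_3=15\). By \eqref{eq:M} we have \(3G=0\) and \((1-M)^2=-3M\), whence \(\#G=|\det(1-M)|=27\). The subgroup generated by \(\alpha(\cB)\) has at least 15 elements, and (ii) follows.

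By (i) and (ii), any three elements of \(\alpha(\cB)\) form a basis of \(G\) over \(\FF_3\). We may therefore identify \(G\) with \(\FF_3^3=\{0,\pm1\}^3\) in such a way that
\[\alpha(\cB)=\{(1,-1,-1),\ (-1,1,-1),\ (-1,-1,1),\ (1,1,1)\}.\]
Then \(\alpha(\cB)\) and \(-\alpha(\cB)\) are the two tetrahedra inscribed in the cube \(\{\pm1\}^3\), distinguished by the product of the coordinates. Let \(\wt(t)\), the \emph{weight} of \(t\), be its number of non-zero coordinates. Adding the listed vectors in pairs shows that \(\Theta_3\) consists of 0, the eight vertices of the cube and the six centres of its faces, that is,
\[\Theta_3=\{0\}\cup\{t\in G:\wt(t)\text{ is odd}\}.\]
This set is stable under negation, so \(-\alpha(\cB)\) satisfies (i)--(iii) too.

Now let \(\cT\) have four elements and satisfy (iii). The 15 sums that define \(\cO(\cT)\) must be distinct. So for \(s\neq t\) in \(\cT\), the elements \(s\), \(t\), \(s+t\) of \(\Theta_3\) are non-zero, and have odd weight. If \(s\) and \(t\) have the same non-zero entry in exactly \(k\) positions, then \(k\leq2\) and \(\wt(s+t)\equiv\wt(s)+\wt(t)+k\pmod2\). Hence \(k=1\).

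Suppose that some element of \(\cT\) has weight 1. The other three then share its non-zero entry, and so have weight 3. In any other position two of these three agree, which contradicts \(k=1\). Thus \(\cT\subset\{\pm1\}^3\), and any two of its elements differ in exactly two signs. They all have the same product of coordinates, so \(\cT=\pm\alpha(\cB)\).
\end{proof}

\begin{rem}\label{rmk:branch}
The argument that \(\alpha(\cB)\) satisfies (i) and (iii) is that of \cite{LS}, and the fifteen points of \(\Theta_3\) are also described by Cl\'ery and van der Geer \cite{CvdG}. In \cite{LS}, property (ii) is quoted from \cite{KW}, and uniqueness rests on a computer count of the matrices in \(\mathrm{GL}_3(\FF_3)\) that preserve \(\Theta_3\). The proof above replaces both steps, and shows in addition that (iii) alone characterizes \(\pm\alpha(\cB)\).
\end{rem}

The resulting algorithm is \cite[Algorithm~3.6]{LS}, with the closed form for \(\Delta\) and without the tests (i) and (ii), which are now redundant. (The bound 3 printed in Step~3.iii there should be read as 2, as in \cite[Theorem~3.4]{LS}.)

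\noindent\hrulefill
\begin{algorithm}\label{alg}\leavevmode
\begin{description}
\item[Input:] The period matrix \(\Omega\) of a Picard curve \(C\) and the matrix \(M\) of \(\rho_*\), with respect to the same symplectic basis.
\item[Output:] Numbers \(\lambda,\mu\in\C\) such that \(C\) is isomorphic to \(y^3=x(x-1)(x-\lambda)(x-\mu)\).
\item[Steps:]\leavevmode
\begin{enumerate}[label=\arabic*.]
\item Set \(\delta=\frac12(\diag M_{12},\diag M_{21})\).
\item List \(\Theta_3=\{t\in\frac13\Z^6/\Z^6: Mt=t,\ \theta[t+\delta]=0\}\).
\item Find \(\cT\subset\Theta_3\) with four elements and \(\cO(\cT)=\Theta_3\). Let \(p_0,p_1,p_\lambda,p_\mu\in\frac13\Z^6\) represent its elements, in any order.
\item Return the right-hand side of \eqref{eq:main} for \(p_\eta=p_\lambda\) and for \(p_\eta=p_\mu\).
\end{enumerate}
\end{description}
\end{algorithm}
\noindent\hrulefill

\begin{proof}[Proof of Algorithm~\ref{alg}]
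By Proposition~\ref{prop:Delta} and Theorem~\ref{thm:branch}, the vector \(\delta\) represents \(\Delta\), and a set \(\cT\) as in Step~3 exists and equals \(\pm\alpha(\cB)\). Replacing the symplectic basis by its negative preserves \(\Omega\) and \(M\) and negates the coordinates of every point of \(J(C)\), and \(\delta\) still represents \(\Delta=-\Delta\). So we may assume \(\cT=\alpha(\cB)\).

An affine change of \(x\) and a rescaling of \(y\) move the branch points represented by \(p_0\) and \(p_1\) to \((0,0)\) and \((1,0)\), keep the quartic monic, and affect neither \(P_\infty\) nor \(\rho\). By Theorem~\ref{thm:main}, Step~4 returns the \(x\)-coordinates of the other two affine branch points of this model.
\end{proof}

\end{document}
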